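# Mutation of non-commutative crepant resolutions and rigid modules over toric threefolds

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a criterion, in terms of a grading, for all non-commutative crepant resolutions of a three-dimensional Gorenstein singularity to be connected by mutation. We verify it for the toric cones $Y^{p,q}$ and the quotient singularities $\frac1n(1,1,n-2)$. This classifies the modifying modules of every rank over these rings.

**Contents**

1. Introduction
2. Graded modifying modules
3. Transitivity of mutation
4. Complexes with an action of $\mathrm{SL}_2$
5. Gorenstein toric singularities
6. Proof of Theorem 1.2

## 1 Introduction

Most three-dimensional Gorenstein singularities have too many Cohen–Macaulay modules to classify. Iyama and Yoshino [IY] proposed to classify the rigid ones by mutation, and did so for $\frac13(1,1,1)$; see also [KR, KMV]. Mutation was later extended to the non-commutative crepant resolutions of Van den Bergh [V] by Iyama, Reiten and Wemyss [IR, IW]. It is the algebraic counterpart of a flop, and the basic question is whether it connects all such resolutions.

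The answer is positive for terminal Gorenstein singularities [W]. It is also positive for anticanonical cones over del Pezzo surfaces, by recent work of Nordskova and Van den Bergh and, independently, of Bousseau (see [NV]). Nakajima [Na] treated resolutions with summands of rank one, for toric singularities given by reflexive polygons. In all these cases a crepant resolution has at most one compact divisor. We answer the question for families in which the number of compact divisors is unbounded, with no restriction on ranks.

Let $k$ be an algebraically closed field of characteristic zero, and $R$ a complete local normal Gorenstein domain of dimension three with residue field $k$.

**Definition 1.1.** A reflexive $R$-module $N$ is *modifying* if $\mathrm{End}_R(N)$ is Cohen–Macaulay. A nonzero modifying module is an *NCCR* if its endomorphism ring has finite global dimension.

If $R$ is an isolated singularity, a Cohen–Macaulay module is modifying if and only if it is rigid, that is, $\mathrm{Ext}^1_R(N,N)=0$. The NCCRs with a free summand are then the $2$-cluster tilting modules [IW].

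We consider the completion $R$ of $S^G$ in the following two cases.

(1) $S=k[x,y,z]$ and $G=\langle\mathrm{diag}(\omega,\omega,\omega^{-2})\rangle$, where $\omega$ is a primitive $n$-th root of unity and $n\ge3$.

(2) $S=k[x,y,z,w]$ and $G=\{\mathrm{diag}(t,t,u,v)\mid t^2uv=1,\ t^{p+q}u^p=1\}$, where $0\le q<p$ and $p\ge2$. This is the cone over $Y^{p,q}$ [MS].

Apart from three compound Du Val singularities, these are all the affine Gorenstein toric threefolds with a fixed point in which two invariant prime divisors are linearly equivalent. They have $\lfloor(n-1)/2\rfloor$ and $p-1$ compact crepant divisors respectively. Each has a standard NCCR $M$, a sum of modules of semi-invariants (Section 5).

**Theorem 1.2.** *Let $R$ be as in (1) or (2).*

*(a) A reflexive $R$-module is modifying if and only if it lies in $\mathrm{add}\,M'$ for an iterated mutation $M'$ of $M$.*

*(b) Any two basic NCCRs of $R$ are connected by mutations at indecomposable summands.*

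*(c) Suppose that $R$ is isolated, as it is in case (2) and for odd $n$. Then every rigid Cohen–Macaulay module lies in $\mathrm{add}\,M'$ for some $M'$ obtained from $M$ by mutations at non-free summands.*

The case $n=3$ of (c) is the first classification in [IY], and the case $p=2$ of (b) is in [NV].

We deduce the theorem from a general criterion. Suppose that $R$ has a $\mathbb Z$-grading, not necessarily positive, in which $\omega_R$ is generated in degree zero. The arrows in the quiver of a graded NCCR then have degrees. An NCCR is *reachable* from $M$ if it is obtained by mutations at vertices without loops.

**Theorem 1.3.** *Let $M$ be a basic graded NCCR. Assume that the quiver of every NCCR reachable from $M$ satisfies the following conditions.*

*(C1) No closed path of length one or two has degree zero.*

*(C2) No full subquiver on two vertices consists of two or more parallel arrows of the same degree.*

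*Then every modifying module $N$ lies in $\mathrm{add}\,M'$ for some reachable $M'$. One can reach $M'$ without mutating at a summand of $N$.*

We do not settle the question for arbitrary finite subgroups of $\mathrm{SL}_3(k)$. Our verification of (C2) depends on the action of $\mathrm{SL}_2$ on $x$ and $y$.

The paper is organized as follows. Section 2 gives graded versions of known mutation rules. In Section 3 we prove 1.3, by shrinking the range of degrees in a module which measures the incompatibility of $M$ and $N$. Section 4 contains a statement about equivariant complexes which yields (C2). There we remove extreme layers by spherical twists, an idea taken from [BT, LQ], and reduce cohomological amplitude by tilting, as in [HW]. Section 5 describes our rings and verifies (C1), and Section 6 completes the proof.

### Conventions

Modules over $\mathrm{End}_R(M)$ are contravariant functors on $\mathrm{add}\,M$. A grading of a complete ring or module means an action of $\mathbb G_m$ which is rational modulo each power of the maximal ideal $\mathfrak m$. We allow shifts of degree by half-integers.

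We write $\mathrm{ch}\,W$ for the graded dimension of $W$, a Laurent polynomial in $\tau^{1/2}$. A bar denotes the substitution $\tau\mapsto\tau^{-1}$, and $[c]_+=\max(c,0)$. If a reductive group acts, we choose all approximations and minimal resolutions equivariantly.

## 2 Graded modifying modules

In this section and the next, $R$ is graded as in 1.3 and $U$ is its punctured spectrum. We begin with a form of the principle that rigid objects can be graded (cf. [KMV]).

**Lemma 2.1.** *Let $\mathcal G$ be a semidirect product of a unipotent group and a product $\mathcal L$ of general linear groups. Let $\mathbb G_m$ act on $\mathcal G$, fixing $\mathcal L$, and let $\mathcal G\rtimes\mathbb G_m$ act on a variety. Then every open $\mathcal G$-orbit contains a point fixed by a cocharacter $t\mapsto(\theta(t),t^c)$ of $\mathcal L\times\mathbb G_m$ with $c>0$.*

*Proof.* The orbit is stable under the connected group $\mathbb G_m$. Hence the stabilizer of one of its points surjects onto $\mathbb G_m$, and so does a maximal torus of this stabilizer. This torus is conjugate under $\mathcal G$ to a subgroup of $\mathcal L\times\mathbb G_m$. $\Box$

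In applications we divide the weights of $\theta$ by $c$ and take integer parts, which gives a $\mathbb Z$-grading.

Let $M=\bigoplus M_i$ be a basic graded NCCR and $\Lambda=\mathrm{End}_R(M)$. Let $Q_{ij}$ be the graded space of irreducible maps $M_i\to M_j$, and put
$$A_i=\bigoplus_jQ_{ij}^*\otimes M_j,\qquad B_i=\bigoplus_jQ_{ji}\otimes M_j .$$

We recall the following facts from [IR, IW]. The algebra $\Lambda$ is $3$-Calabi–Yau, so there is a complex of radical maps of degree zero
$$M_i\to A_i\to B_i\to M_i .$$
Both $\mathrm{Hom}_R(M,-)$ and $\mathrm{Hom}_R(-,M)$ turn it into a minimal projective resolution of the simple module at $i$. We denote the contravariant simple module by $S_i$.

If there is no loop at $l$, the *mutation* $M'$ is obtained by replacing $M_l$ with $M_l'=\ker(B_l\to M_l)$. It is an NCCR with no loop at $l$, and $A'_l=B_l$, $B'_l=A_l$. Mutating again gives back $M$. The bimodule $\mathrm{Hom}_R(M,M')$ is tilting, and the sequences
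$$0\to M_l\to A_l\to M_l'\to0,\qquad 0\to M_l'\to B_l\to M_l\to0$$
are exact and locally split on $U$.

Put $q_{ij}=\mathrm{ch}\,Q_{ij}$ and $b_{ij}=q_{ij}-\bar q_{ji}$. Under (C1) there is no cancellation in this difference.

**Proposition 2.2.** *For $i,j\ne l$ we have $b'_{ij}=b_{ij}+q_{il}q_{lj}-\bar q_{jl}\bar q_{li}$.*

*Proof.* The graded Euler form satisfies $\langle S_i,S_j\rangle=b_{ij}$, and is conjugate linear in the first variable. Under the tilting equivalence the new projective at $l$ has class $[A_l]-[M_l]$. Passing to dual bases gives $[S'_j]=[S_j]+q_{lj}[S_l]$. Since $b_{ll}=0$, we obtain $b'_{ij}=b_{ij}+\bar q_{li}b_{lj}+q_{lj}b_{il}$, which is the formula. $\Box$

Now fix a modifying module $N$. For a reflexive module $X$ put
$$F(X)=H^2_{\mathfrak m}(\mathrm{Hom}_R(X,N))=H^1(U,\mathrm{Hom}_R(X,N)).$$
This has finite length, and $F(N)=0$. We write $V=F(M)$ and $V_i=F(M_i)$. The next result adapts the index of Dehy and Keller [DK].

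**Proposition 2.3.** *The module $N$ can be graded. For each graded NCCR $M$ there are graded spaces $P^0_i,P^1_i$ with the following properties.*

*(a) The cokernel of $F(A_i)\to V_i$ is $P_i^0$. The homology of $F(B_i)\to F(A_i)\to V_i$ is a subquotient of $P_i^1$. If $V=0$, then $N\in\mathrm{add}\,M$.*

*(b) There is a surjection $\bigoplus_i(P_i^0)^*\otimes V_i\to\bigoplus_i(P_i^1)^*\otimes V_i$ of degree zero.*

*(c) For each $i$, one of $P_i^0$ and $P_i^1$ is zero.*

*(d) Mutation at $l$ interchanges $P_l^0$ and $P_l^1$. With $g_i=\mathrm{ch}\,P_i^0-\mathrm{ch}\,P_i^1$, we have*
$$g_i'=g_i+q_{il}\,\mathrm{ch}\,P_l^0-\bar q_{li}\,\mathrm{ch}\,P_l^1\qquad(i\ne l).$$

*Proof.* By the Auslander–Buchsbaum formula, the reflexive module $\mathrm{Hom}_R(N,M)$ has projective dimension at most one and is projective on $U$. Its minimal resolution comes from a sequence
$$0\to N\to M^1\to M^0\to0,\qquad M^s=\bigoplus_iP_i^s\otimes M_i,\tag{1}$$
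which is exact and locally split on $U$. Since $H^1(U,\Lambda)=0$, we get an exact sequence
$$\mathrm{Hom}_R(M,M^1)\to\mathrm{Hom}_R(M,M^0)\to V\to0 .$$
Its first map is radical, and (a) follows.

Since $F(N)=0$, the map $F(M^0)\to F(M^1)$ is surjective. This is (b). Thus every map $\mathrm{Hom}_R(M,M^1)\to V$ has image in the radical, which gives (c). It also gives $\mathrm{Ext}^1_\Lambda(V,V)=0$.

Hence $V$ has an open orbit in its module variety, and it can be graded by 2.1. Its minimal presentation is then graded. Up to a summand in $\mathrm{add}\,M$, the module $N$ is the kernel of the corresponding map in $\mathrm{add}\,M$. So $N$ can be graded, and the whole construction is then graded.

We prove (d). Suppose that $P_l^1=0$. Then $M^1\to P_l^0\otimes M_l$ lifts to $P_l^0\otimes B_l$. We obtain a sequence (1) for $M'$ by replacing $P_l^0\otimes M_l$ with $P_l^0\otimes B_l$ in $M^0$ and adding $P_l^0\otimes M_l'$ to $M^1$. It differs from the minimal one by a split summand, and the formula follows. The case $P_l^0=0$ is dual, using $M_l\to A_l$. $\Box$

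## 3 Transitivity of mutation

We need one fact about quivers of finite type. Let $v$ be an integer vector indexed by the vertices of a quiver without loops or $2$-cycles. Under mutation at $l$, let it change by
$$v_l'=-v_l,\qquad v_i'=v_i+\#\{i\to l\}\,[v_l]_+-\#\{l\to i\}\,[-v_l]_+ .\tag{2}$$

**Lemma 3.1.** *If no quiver in the mutation class has a multiple arrow, then some sequence of mutations makes all entries of $v$ non-positive.*

*Proof.* By [FZ, Theorem 1.8], the quiver belongs to a cluster tilting object in a cluster category of Dynkin type. There every integer vector is the index of a rigid object $X$ [DIJ], indices change by (2) [DK], and all cluster tilting objects are connected by mutation [BMRRT]. Pass to one which contains the summands of $X[-1]$. $\Box$

**Proof of Theorem 1.3.** Let $I$ be the set of $i$ with $V_i\ne0$. For $i\in I$, shift the grading of $M_i$ so that the highest and lowest degrees of $V_i$ are $\rho_i$ and $-\rho_i$.

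Consider the NCCRs reachable by mutations at summands on which $F$ does not vanish. Replace $M$ by one of them which minimizes $\sum_{i\in I}(2\rho_i+1)$. By 2.3(a), it suffices to derive a contradiction from $I\ne\emptyset$. From now on all vertices lie in $I$.

Let $\Omega$ be the least number such that the numbers $\phi_i=\Omega/2-\rho_i$ are non-negative and every arrow $i\to j$ has degree of absolute value at most $\phi_i+\phi_j$. Put $\sigma_i=\Omega-\rho_i$. Call $i$ *heavy* if $\phi_i=0$, and *light* otherwise. Thus $\sigma_i=\rho_i$ in the first case and $\sigma_i>\rho_i$ in the second.

For a sign $\epsilon$, let $V_i^\epsilon\ne0$ be the part of $V_i$ of degree $\epsilon\rho_i$. Let $Q_{ij}^\epsilon$ be the part of $Q_{ij}$ of degree $\epsilon(\phi_i+\phi_j)$. We call its nonzero elements *$\epsilon$-arrows*. The degrees of $F(A_i)$ and $F(B_i)$ lie in $[-\sigma_i,\sigma_i]$, and
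$$F(A_i)_{\epsilon\sigma_i}=\bigoplus_jQ_{ij}^\epsilon\otimes V_j^\epsilon,\qquad F(B_i)_{\epsilon\sigma_i}=\bigoplus_j(Q_{ji}^{-\epsilon})^*\otimes V_j^\epsilon .\tag{3}$$
The degrees of $P_i^0$ lie in $[-\rho_i,\rho_i]$. Hence those of $P_i^1$ lie in $[-\sigma_i,\sigma_i]$, by 2.3(b).

*Step 1. Mutation at a heavy vertex $l$ changes neither the $\rho_i$ nor $\Omega$.*

A loop at $l$ would have degree zero, so there is none. By 2.3(a) and (d), the cokernel of $F(B_l)\to F(M_l')$ is $P_l^1$. So the degrees of $F(M_l')$ lie in $[-\rho_l,\rho_l]$, and by minimality both ends occur. By 2.2, the new arrows satisfy the same bounds as the old ones. Since $\Omega=2\rho_l$, it is unchanged.

Call an NCCR *admissible* if it is obtained from $M$ by mutations at heavy vertices. Arrows between heavy vertices have degree zero. By (C1), (C2) and 2.2, the quiver on the heavy vertices mutates by the usual rule and never has a multiple arrow. So 3.1 applies to it.

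Fix $\epsilon$, and consider the following vectors $v\in\mathbb Z^I$.

- The vector in which $v_i$ is the coefficient of $\tau^{\epsilon\sigma_i}$ in $g_i$.
- For a light vertex $j$, the vector with $v_i=\dim Q_{ij}^\epsilon-\dim Q_{ji}^{-\epsilon}$.

By 2.3(d) and 2.2, mutation at a heavy vertex $l$ changes each of them by
$$v_l'=-v_l,\qquad v'_i=v_i+\dim Q_{il}^\epsilon\,[v_l]_+-\dim Q_{li}^{-\epsilon}\,[-v_l]_+ .$$
On heavy vertices this is (2). Therefore each such vector is non-positive on the heavy vertices for some admissible NCCR. If it vanishes for one admissible NCCR, it vanishes for all.

*Step 2. For every admissible NCCR and all $i,\epsilon$, the sequence*
$$F(B_i)\to F(A_i)\to V_i\to0\tag{4}$$
*is exact in degree $\epsilon\sigma_i$.*

Choose an admissible NCCR for which the first vector is non-positive on the heavy vertices. Then $P_i^0$ vanishes in degree $\epsilon\sigma_i$ for heavy $i$, by 2.3(c). It does so for light $i$ because $\sigma_i>\rho_i$.

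The source of the surjection in 2.3(b) therefore vanishes in degree $-\epsilon\Omega$. So does the target, and hence every $P_i^1$ vanishes in degree $\epsilon\sigma_i$. Thus the first vector is zero, for all admissible NCCRs. Now apply 2.3(a) and (c).

*Step 3. There are no heavy vertices and no $\epsilon$-arrows.*

By symmetry take $\epsilon=+$. Let $J$ be the set of light vertices which are the head of a $+$-arrow or the tail of a $-$-arrow. By Step 1, $J$ is the same for all admissible NCCRs. Let $V'\subset V$ be the submodule generated by the $V_j^+$ with $j\in J$.

Let $l$ be heavy. By (3) and (4), $V_l^+$ is contained in the radical of the submodule generated by $V'$ and the $V_i^+$ with $i$ heavy. Nakayama's lemma gives
$$V_l^+\subset\mathrm{rad}\,V'\qquad(l\text{ heavy}).\tag{5}$$
This holds for every admissible NCCR.

Let $j\in J$. Choose an admissible NCCR with no $+$-arrow from a heavy vertex to $j$. If $j$ is the tail of a $-$-arrow, then $F(A_j)_{-\sigma_j}\ne0$. Since $j$ is light, (4) gives $F(B_j)_{-\sigma_j}\neq0$, so $j$ is also the head of a $+$-arrow. In either case there is a $+$-arrow $l\to j$, and $l$ must be light.

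As $V_l$ vanishes in degree $\sigma_l$, the space $Q_{lj}^+\otimes V_j^+$ lies in the image of $F(B_l)_{\sigma_l}$. The map $A_l\to B_l$ is radical, and the tail of a $-$-arrow is either heavy or in $J$. By (3) and (5) we get $V_j^+\subset\mathrm{rad}\,V'$, that is,
$$V_j^+\subset\sum_{i\in J}V_i^+\cdot\mathrm{rad}(M_j,M_i).$$
This inclusion involves only light summands, which are common to all admissible NCCRs. It therefore holds for all $j\in J$ at once. Hence $V'=\mathrm{rad}\,V'$, so $V'=0$ and $J=\emptyset$. By (5) there are no heavy vertices, and then there are no $+$-arrows either.

Step 3 contradicts the minimality of $\Omega$. $\Box$

## 4 Complexes with an action of $\mathrm{SL}_2$

Grade $k[x,y,z]$ by giving $x,y,z$ the degrees $1,1,-2$. We call this grading the *position*. Let $\mathcal D$ be the bounded derived category of finite dimensional graded modules. The group $H=\mathrm{SL}_2$ acts on $kx\oplus ky$, and it acts on the morphism spaces between equivariant complexes. The aim of this section is the following result.

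**Theorem 4.1.** *Let $E=E_1\oplus E_2$ be a sum of two nonzero equivariant complexes. Assume that $\mathrm{Hom}^{<0}(E,E)=0$, that $\mathrm{Hom}^0(E,E)=k\times k$, and that $H$ acts trivially on $\mathrm{Hom}^*(E,E)$. Then $\dim\mathrm{Hom}^1(E_1,E_2)\le1$.*

We use Koszul duality. Let $\mathsf A$ be the exterior algebra on the variables $\xi,\eta,\zeta$ dual to $x,y,z$, placed in cohomological degree one. An object of $\mathcal D$ is represented by a *twisted complex*. This is a finite dimensional bigraded space $E$ with an element $\partial\in\mathrm{End}(E)\otimes\mathsf A$ of degree one and position zero such that $\partial^2=0$. The morphism complex is the part of $\mathrm{Hom}(E,E')\otimes\mathsf A$ of position zero.

For an equivariant complex we may take $E$ to be its cohomology and $\partial$ to be invariant. Put $\mathsf A_0=k\oplus k\zeta$ and write
$$\partial=\partial_0+\partial_x\xi+\partial_y\eta+\partial_{xy}\xi\eta$$
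with coefficients in $\mathrm{End}(E)\otimes\mathsf A_0$. Then $\partial_x$ raises the $H$-weight by one, $\partial_y$ lowers it by one, and the other two preserve it.

Twisted complexes over $\mathsf A_0$ form the derived category $\mathcal E$ of finite dimensional graded $k[z]$-modules. Any finite set of its objects lies in the derived category of a union of two quivers of type $A$. In particular, its indecomposable objects are exceptional. Each weight space $E_m$, with $\partial_0$, is an object of $\mathcal E$.

For $a,b\in\mathcal E$, let $R_0(a,b)$, $R_1(a,b)$ and $R_2(a,b)$ be the morphism complexes with coefficients in $\mathsf A_0$, in $\mathsf A_0\xi\cong\mathsf A_0\eta$ and in $\mathsf A_0\xi\eta$ respectively. These are exact bifunctors, and $R_0$ computes morphisms in $\mathcal E$. The coefficient of $\xi\eta\zeta$ makes $R_s(a,b)$ dual to $R_{2-s}(b,a)[3]$.

We isolate the structure carried by the two highest weight spaces. A *framed complex* is a twisted complex over the algebra
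$$\begin{pmatrix}\mathsf A_0\oplus\mathsf A_0\xi\eta&\mathsf A_0\xi\\ \mathsf A_0\eta&\mathsf A_0\end{pmatrix},$$
where products landing in $\mathsf A_0\xi\eta$ in the lower right corner are set equal to zero. Thus a framed complex $X=(\nu,\mu)$ consists of $\nu,\mu\in\mathcal E$ with components $\partial_y:\nu\to\mu$, $\partial_x:\mu\to\nu$ and $\partial_{xy}:\nu\to\nu$. Let $K(X)$ be the kernel of the projection from its endomorphism complex to $R_0(\mu,\mu)$. As a graded space,
$$K(X)=R_0(\nu,\nu)\oplus R_1(\nu,\mu)\oplus R_1(\mu,\nu)\oplus R_2(\nu,\nu).$$

For indecomposable $a\in\mathcal E$, the framed complex $(a,0)$ is $3$-spherical, by the duality above. So its twist $T_a$ is an autoequivalence of the homotopy category of framed complexes [ST]. It does not change $\mu$, and therefore preserves the acyclicity of $K(X)$.

**Lemma 4.2.** *Let $X=(\nu,\mu)$ be a framed complex with $K(X)$ acyclic, and let $\mathcal T\subset\mathcal E$ be the thick subcategory generated by $\nu$. Then some composite of twists $T_a^{\pm1}$, with $a\in\mathcal T$ indecomposable, takes $X$ to a framed complex with $\nu\simeq0$.*

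*Proof.* Consider the variety of framed differentials on the given spaces which induce the given differential on $\mu$. The invertible elements of $1+K(X)^0$ act on it, and the orbit of $X$ is open because $H^1K(X)=0$. Apply 2.1 to the action of $\mathbb G_m$ which scales $\xi$. We may then assume that $\nu=\bigoplus_j\nu^j$ in $\mathcal E$, and that the only components are
$$\partial_y:\nu^0\to\mu,\qquad\partial_x:\mu\to\nu^1,\qquad\partial_{xy}:\nu^j\to\nu^{j+1}.$$

All morphism complexes decompose accordingly. The complexes of morphisms from and to $(a,0)$, and $K(X)$, are direct sums of the following complexes.

- $L^j(a)$, with terms $R_0(a,\nu^j)$ and $R_2(a,\nu^{j+1})$, and also $R_1(a,\mu)$ if $j=0$.
- $L_j(a)$, with terms $R_0(\nu^j,a)$ and $R_2(\nu^{j-1},a)$, and also $R_1(\mu,a)$ if $j=1$.
- $K_d$, with terms $R_0(\nu^j,\nu^{j+d})$ and $R_2(\nu^j,\nu^{j+d+1})$ for all $j$, and also $R_1(\nu^{-d},\mu)$ and $R_1(\mu,\nu^{d+1})$.

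Up to shift, $L^j(a)$ is dual to $L_{j+1}(a)$. The twist $T_a$ replaces $\nu^j$ by the cone of $L^j(a)\otimes a\to\nu^j$. Its inverse replaces $\nu^j$ by the cocone of $\nu^j\to L_j(a)^*\otimes a$.

Suppose that the largest $j$ with $\nu^j\not\simeq0$ is $j_1\ge1$. Let $j_0$ be the minimum of $1$ and the smallest such $j$. Comparing terms gives
$$L_{j_0}(\nu^{j_1})\simeq K_{j_1-j_0}\simeq0 .$$
Let $a$ be an indecomposable summand of $\nu^{j_1}$. Then $L_j(a)\simeq0$ for $j\le j_0$, and so $L^j(a)\simeq0$ for $j<j_0$. Also $L^j(a)\simeq0$ for $j>j_1$, and $L^{j_1}(a)\simeq R_0(a,\nu^{j_1})$.

Hence the layers of $T_aX$ stay in $[j_0,j_1]$. Its new layer $j_1$ lies in the thick subcategory generated by $\nu^{j_1}$, and receives no morphisms from shifts of $a$. It therefore generates a strictly smaller thick subcategory. In Dynkin type there are only finitely many thick subcategories. Repeating the step, we reach the situation where $\nu^j\simeq0$ for all $j\ge1$.

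If $\nu\not\simeq0$, let $j_0\le0$ be the lowest layer. Now $L^0(\nu^{j_0})\simeq K_{-j_0}\simeq0$. For an indecomposable summand $a$ of $\nu^{j_0}$, we get $L_j(a)\simeq0$ outside $[j_0,0]$ and $L_{j_0}(a)\simeq R_0(\nu^{j_0},a)$. So $T_a^{-1}$ keeps the layers in $[j_0,0]$ and shrinks the thick subcategory generated by the lowest one. This process ends with $\nu\simeq0$. $\Box$

**Proposition 4.3.** *Let $E$ be an equivariant complex such that $H$ acts trivially on $\mathrm{Hom}^*(E,E)$. If the highest weight $h$ of its cohomology is positive, then some equivariant autoequivalence of $\mathcal D$ lowers $h$.*

*Proof.* Take $E$ to be its own cohomology. Restriction to the two highest weights gives a framed complex $\mathrm{top}(E)=(\nu,\mu)=(E_h,E_{h-1})$. This construction is a dg functor on equivariant twisted complexes with weights at most $h$.

The Weyl element of $H$ identifies $E_{-h}$ with $\nu$ and $E_{-h+1}$ with $\mu$. Up to sign, it interchanges $\partial_x$ with $\partial_y$ and $\xi$ with $\eta$.

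The part of the endomorphism complex of $E$ of weight $2h+1$ is $R_1(E_{-h},E_h)$. It is acyclic by assumption. Hence $R_1$ vanishes on $\mathcal T\times\mathcal T$, where $\mathcal T$ is the thick subcategory generated by $\nu$.

The part of weight $2h$ is
$$R_0(E_{-h},E_h)\oplus R_1(E_{-h},E_{h-1})\oplus R_1(E_{-h+1},E_h)\oplus R_2(E_{-h},E_h),$$
where both middle terms have coefficients in $\mathsf A_0\eta$. Apply the Weyl element to the sources, and to the coefficient of the third term. This identifies the complex with $K(\mathrm{top}(E))$, which is therefore acyclic as $h>0$.

Regard an indecomposable $a\in\mathcal T$ as an equivariant object of $\mathcal D$ with $\partial=\partial_0$. Since $R_1(a,a)\simeq0$, it is $3$-spherical, and its twist $T_a$ is an equivariant autoequivalence. Put $W=\mathrm{Hom}^*(a,E)$. Its part of weight $h+1$ is the cohomology of $R_1(a,\nu)$, which is zero. Its part $W_h$ is the space of framed morphisms from $(a,0)$ to $\mathrm{top}(E)$.

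Thus $T_aE$, the cone of $W\otimes a\to E$, still has weights at most $h$. Moreover $\mathrm{top}(T_aE)$ is the cone of
$$(W_h\otimes a,0)\oplus(0,W_{h-1}\otimes a)\to\mathrm{top}(E).$$

Let $\mathcal J$ be the subcategory of framed complexes $(0,b)$ with $b\in\mathcal T$. It is orthogonal on both sides to all $(a,0)$ with $a\in\mathcal T$. So the framed twists act on the Verdier quotient by $\mathcal J$, and the functor $X\mapsto\nu$ factors through this quotient. We have shown that $\mathrm{top}(T_aE)\cong T_a\mathrm{top}(E)$ there. The same holds for $T_a^{-1}$, by duality.

The new space of weight $h$ again lies in $\mathcal T$, so this argument can be repeated. The composite of twists given by 4.2 then removes all cohomology of weight $h$. $\Box$

**Proof of Theorem 4.1.** By 4.3 we may assume that $H$ acts trivially on the space $E$. Then $E$ is a twisted complex over $\mathsf A^H=\mathsf A_0\oplus\mathsf A_0\xi\eta$. Since $\mathrm{Hom}^*(E,E)$ is invariant, it can be computed over $\mathsf A^H$.

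On a finite interval of positions, these twisted complexes form the finite dimensional derived category of the Ginzburg algebra of a union of two quivers of type $A$. Every heart obtained from the standard one by simple tilts is the module category of a cluster-tilted algebra of that type [KY]. It has finitely many indecomposables [BMR]. Consequently its tilt at any torsion pair is a composite of simple tilts [DIJ], and is again such a heart.

Suppose that the lowest and highest cohomology objects of $E$ in one of these hearts are $H^r$ and $H^s$, with $r<s$. Then
$$\mathrm{Hom}(H^s,H^r)=\mathrm{Hom}^{r-s}(E,E)=0.$$
Tilt at the torsion class generated by $H^s$. In the new heart the cohomology of $E$ lies in degrees $[r+1,s]$. By induction, a shift of $E$ lies in one of these hearts.

There $E_1$ and $E_2$ have scalar endomorphisms and no morphisms between them. Their non-split extensions give pairwise non-isomorphic indecomposables, indexed by the projective space of $\mathrm{Hom}^1(E_1,E_2)$. This space must be finite. $\Box$

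## 5 Gorenstein toric singularities

Let $S$, $G$ and $R$ be as in case (1) or (2). Let $T$ be the torus of diagonal matrices of determinant one which act on $x$ and $y$ by the same scalar. Then $G\subset T$ and $T/G\cong\mathbb G_m$. The group $H\times T$ acts on $R$ and fixes a generator of $\omega_R$.

Let $C$ be the character group of $T$, and let $a,b,c\in C$ be the degrees of $x,z,w$. For a character $\chi$ of $G$, let $M_\chi$ be the completed module of semi-invariants.

In case (1), let $M$ be the sum of all the $M_\chi$. In case (2) we have $C=\mathbb Za\oplus\mathbb Zb$ and $2a+b+c=0$. The linear form $\ell$ with
$$\ell(a)=p,\qquad\ell(b)=-p-q,\qquad\ell(c)=-p+q$$
descends to the characters of $G$. Let $M$ be the sum of the $2p$ modules $M_\chi$ with $0\le\ell(\chi)<2p$.

In both cases $M$ is an NCCR, and $\mathrm{Hom}_R(M_\chi,M_{\chi'})=M_{\chi'-\chi}$ [V, SV]. It has at least three summands, one of which is $R$. Put $\Lambda=\mathrm{End}_R(M)$.

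The category of $T$-equivariant $\Lambda$-modules is a sum of equivalent blocks, permuted by the characters of $G$. Each block is the module category of a covering of $\Lambda$. The objects of this covering are the $\chi\in C$, with $0\le\ell(\chi)<2p$ in case (2). Its morphism spaces are the $S_{\chi'-\chi}$.

**Lemma 5.1.** *The bounded derived category of finite length modules in a block embeds fully faithfully in $\mathcal D$, compatibly with the action of $H$.*

*Proof.* In case (1) this is the definition of $\mathcal D$. In case (2), let $X\subset\mathrm{Spec}\,S$ be the complement of $x=y=0$. Let $\ell'$ be any linear form on $C$ with $\ell'(a)>0$ and $\ell'(b),\ell'(c)\le0$.

The line bundles $\mathcal O(\chi)$ with $0\le\ell'(\chi)<2\ell'(a)$ form a tilting family on $[X/T]$, with morphism spaces $S_{\chi'-\chi}$. Indeed, all weights of $H^1(X,\mathcal O)$ satisfy $\ell'\le-2\ell'(a)$. The family generates because of the Koszul sequence
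$$0\to\mathcal O(\chi)\to\mathcal O(\chi+a)^2\to\mathcal O(\chi+2a)\to0.$$

For $\ell'=\ell$ we obtain the covering of $\Lambda$. Its finite length modules give complexes supported on $z=w=0$.

Next take $\ell'(a)=1$ and $\ell'(c)=0$. The family then maps bijectively to $C/\mathbb Zb\cong\mathbb Z$. Setting $z=1$ identifies its morphism spaces with the graded pieces of $k[x,y,w]$, with degrees $1,1,-2$. A complex supported on $z=w=0$ has morphisms from only finitely many members of the family, and these form finite dimensional spaces. So it gives an object of $\mathcal D$. Both tilting families are $H$-equivariant. $\Box$

Choose a cocharacter $\lambda'$ of $T$ whose image is not contained in $G$. We grade $R$ by the cocharacter
$$\lambda(t)=\big(\mathrm{diag}(t,t^{-1}),\lambda'(t)\big)\in H\times T .$$

**Proposition 5.2.** *Every NCCR $M'$ reachable from $M$ satisfies (C1).*

*Proof.* The space $HH_0(\Lambda)=\Lambda/[\Lambda,\Lambda]$ is topologically spanned by the classes $me_\chi$. Here $m$ is a monomial in $R$ and $e_\chi$ is the idempotent of $M_\chi$. If $m$ has a divisor of character $\chi'-\chi$, then $me_\chi=me_{\chi'}$ in $HH_0(\Lambda)$. We claim that for $m\ne1$ of degree zero, this class is independent of $\chi$.

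In case (1), $z$ has nonzero degree. So $m$ is divisible by $x$ or $y$, whose character generates the character group of $G$.

In case (2), $m$ is divisible by one of $x,y$ and by one of $z,w$. By symmetry we may assume that it is divisible by $xz$. Each coset of $\mathbb Za$ meets the strip $0\le\ell<2p$ in two characters $\chi$ and $\chi+a$. Since $-2p<\ell(b)<0$, one of $\chi+b$, $\chi+a+b$ and $\chi+2a+b$ lies in the strip. So steps by $a$, $b$ and $a+b$ connect the strip, and the claim follows.

Put $\Lambda'=\mathrm{End}_R(M')$. The tilting equivalences give a graded $R$-linear isomorphism $HH_0(\Lambda')\cong HH_0(\Lambda)$. It sends a primitive idempotent $e_l$ to an integer combination of the $e_\chi$ whose coefficients add up to $\mathrm{rank}\,M_l'\ne0$.

By the claim, $Re_l$ therefore contains all the classes $me_\chi$ with $m\ne1$ of degree zero. Counting dimensions, the degree zero part of $HH_0(\Lambda'/(e_l))$ is spanned by the remaining idempotents.

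A loop of degree zero at a vertex other than $l$ would give a further class, already modulo the square of the radical. So there are no such loops. By the Calabi–Yau property, there is then no minimal relation of degree zero from a vertex to itself. Hence a closed path of length two and degree zero which avoids $l$ would give a further class modulo the cube of the radical. As there are at least three vertices, we can always choose such an $l$. $\Box$

## 6 Proof of Theorem 1.2

We verify (C2). All NCCRs reachable from $M$, and the tilting bimodules between them, are equivariant for $H\times T$. We may assume that $G$ acts on each indecomposable summand by a character.

Suppose that the full subquiver on vertices $i\neq j$ of a reachable $M'$ consists of $r\ge2$ arrows $i\to j$ of the same degree. The weights of $\lambda$ on a nontrivial irreducible $H$-module are not all equal, so $H$ acts trivially on $Q_{ij}$. The group $T$ is generated by $G$ and the image of $\lambda'$, so it acts on $Q_{ij}$ by a single character. After twisting $M_j'$, we may assume that this character is trivial.

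Let $E_1$ and $E_2$ be the simple $\mathrm{End}_R(M')$-modules at $j$ and $i$, and put $E=E_1\oplus E_2$. By the resolutions in Section 2, the spaces $\mathrm{Ext}^s(E,E)$ for $s=0,1,2,3$ are
$$k^2,\qquad Q_{ij}^*,\qquad Q_{ij},\qquad k^2 .$$
Thus $H\times T$ acts trivially on $\mathrm{Ext}^*(E,E)$.

The tilting equivalences take $E_1$ and $E_2$ to equivariant complexes of finite length $\Lambda$-modules, lying in one block. By 5.1 they give objects of $\mathcal D$ which satisfy the assumptions of 4.1, and $\dim\mathrm{Hom}^1(E_1,E_2)=r$. This is a contradiction. Hence (C2) holds, and (C1) holds by 5.2.

Now 1.3 shows that every modifying module lies in $\mathrm{add}\,M'$ for some reachable $M'$. The converse is clear, so (a) is proved.

If $N$ is itself an NCCR, then it is maximal among modifying modules [IW]. So $\mathrm{add}\,N=\mathrm{add}\,M'$, which proves (b).

Finally, let $R$ be isolated and let $N$ be a rigid Cohen–Macaulay module. Then $R\oplus N$ is modifying. Applying 1.3 to it gives (c). $\Box$

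## References

[BT] C. Brav, H. Thomas, *Braid groups and Kleinian singularities*, Math. Ann. 351 (2011).

[BMR] A. Buan, R. Marsh, I. Reiten, *Cluster-tilted algebras*, Trans. Amer. Math. Soc. 359 (2007).

[BMRRT] A. Buan, R. Marsh, M. Reineke, I. Reiten, G. Todorov, *Tilting theory and cluster combinatorics*, Adv. Math. 204 (2006).

[DK] R. Dehy, B. Keller, *On the combinatorics of rigid objects in 2-Calabi–Yau categories*, Int. Math. Res. Not. (2008).

[DIJ] L. Demonet, O. Iyama, G. Jasso, *τ-tilting finite algebras, bricks, and g-vectors*, Int. Math. Res. Not. (2019).

[FZ] S. Fomin, A. Zelevinsky, *Cluster algebras II: Finite type classification*, Invent. Math. 154 (2003).

[HW] W. Hara, M. Wemyss, *Spherical and semibrick classifications*, arXiv:2205.11552.

[IR] O. Iyama, I. Reiten, *Fomin–Zelevinsky mutation and tilting modules over Calabi–Yau algebras*, Amer. J. Math. 130 (2008).

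[IW] O. Iyama, M. Wemyss, *Maximal modifications and Auslander–Reiten duality for non-isolated singularities*, Invent. Math. 197 (2014).

[IY] O. Iyama, Y. Yoshino, *Mutation in triangulated categories and rigid Cohen–Macaulay modules*, Invent. Math. 172 (2008).

[KMV] B. Keller, D. Murfet, M. Van den Bergh, *On two examples by Iyama and Yoshino*, Compos. Math. 147 (2011).

[KR] B. Keller, I. Reiten, *Acyclic Calabi–Yau categories*, Compos. Math. 144 (2008).

[KY] B. Keller, D. Yang, *Derived equivalences from mutations of quivers with potential*, Adv. Math. 226 (2011).

[LQ] A. Licata, H. Queffelec, *Braid groups of type ADE, Garside monoids, and the categorified root lattice*, Ann. Sci. Éc. Norm. Supér. 54 (2021).

[MS] D. Martelli, J. Sparks, *Toric geometry, Sasaki–Einstein manifolds and a new infinite class of AdS/CFT duals*, Comm. Math. Phys. 262 (2006).

[Na] Y. Nakajima, *Mutations of splitting maximal modifying modules: the case of reflexive polygons*, arXiv:1601.05203.

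[NV] A. Nordskova, M. Van den Bergh, *NCCRs of cones over del Pezzo surfaces*, arXiv:2604.11319.

[ST] P. Seidel, R. Thomas, *Braid group actions on derived categories of coherent sheaves*, Duke Math. J. 108 (2001).

[SV] Š. Špenko, M. Van den Bergh, *Non-commutative resolutions of quotient singularities for reductive groups*, Invent. Math. 210 (2017).

[V] M. Van den Bergh, *Non-commutative crepant resolutions*, in: The Legacy of Niels Henrik Abel, Springer, 2004.

[W] M. Wemyss, *Flops and clusters in the homological minimal model programme*, Invent. Math. 211 (2018).
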